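\documentclass[11pt,a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Hamilton-Jacobi equations with a two-scale interface.\\
A short proof of the effective transmission condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two control systems in the plane are separated by a comb-shaped interface of
amplitude $\epsilon$ and period $\epsilon^2$. Achdou and Tchou proved that the
value function converges to the solution of a flux-limited transmission problem
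on a straight line, and that the limiter is the larger of two limiters attached
to the two sides of the comb. We give a short, self-contained proof based on
almost everywhere subsolutions. One inequality is obtained by averaging them and
the other by gluing them. No intermediate homogenized problem and no exact
corrector is needed. The proof covers every amplitude $\eta$ and period
$\eta\epsilon$ with $(\eta,\epsilon)\to(0,0)$.
\end{abstract}

\section{Introduction}

This paper concerns an infinite horizon optimal control problem in $\R^2$ whose
dynamics and running cost differ on the two sides of a comb-shaped curve. The
teeth have length of order $\epsilon$ and are repeated with period $\epsilon^2$,
so the curve collapses onto a line $\Gamma$ as $\epsilon\to0$. Achdou and Tchou
\cite[Theorem 4.1]{AT} proved that the value function converges and found the
condition satisfied by the limit on $\Gamma$. Our aim is to give a simpler proof
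of their theorem.

Transmission conditions of this type were introduced by Imbert and Monneau
\cite{IM1,IM2} and, from the side of optimal control, by Oudet \cite{O}; see also
Barles, Briani and Chasseigne \cite{BBC} and the book \cite{BC}. Their derivation
from a small-scale structure goes back to \cite{AT0} and to Galise, Imbert and
Monneau \cite{GIM}. Interfaces whose amplitude and period are comparable are
treated in \cite{AOT}.

The proof in \cite{AT}, which is the only one we know for two scales, has three
stages. The period is sent to zero at fixed amplitude, which gives a problem with
three media. The amplitude is then sent to zero. Finally the simultaneous limit
is shown to be the same. Each stage relies on correctors in an unbounded domain,
on estimates of their slopes at infinity, and on the reduction of the set of
test-functions from \cite{IM1,IM2}. The slope estimates require a comparison
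argument, based on the vertex test-function of \cite{IM2}, at the points where
the interface meets a state-constraint boundary.

We take a single limit and use only subcorrectors. The observation that makes
this possible is that periodic subcorrectors can be glued to each other, and to
affine functions, with an error of the order of the period divided by the
amplitude, \emph{whatever their slopes are}. This is Lemma~\ref{lem:glue}. Apart
from textbook facts, everything that we use is proved below, including uniqueness
for the limit problem.

Several ingredients come from earlier work. Describing an ergodic constant as the
least level at which a subsolution exists is classical \cite{CIPP,FS}. It is done
for one-dimensional flux limiters in \cite{GIM}, and inf-max formulas under state
constraints are studied by Han and Tu \cite{HT}. Achdou and Le Bris \cite{ALB}
use subcorrectors in Evans' method \cite{Ev} to treat a point singularity, while
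relying on the approach of \cite{AOT,AT} along interfaces. Averaging over
translates and joining by cut-off functions are standard in convex variational
homogenization \cite{BD}, and subcorrectors are obtained as weak limits in
\cite{LS}. Proposition~\ref{prop:touch} is a variant of the tangential
regularization of subsolutions in \cite{BBC,BC}. Other proofs of uniqueness for
the limit problem are in \cite{IM2,O,BBCI}.

The rest of this section sets the problem. Section~\ref{sec:ae} relates viscosity
inequalities to almost everywhere inequalities, with two routine proofs left to
the appendix. Section~\ref{sec:lim} gives a formula for the flux limiters, and
\S~\ref{sec:conv} proves the convergence.

\subsection{The geometry}

Let $(e_1,e_2)$ be the canonical basis of $\R^2$ and let $0<a<b<1$. Let
$g:\R\to\R$ be continuous, $1$-periodic, and $\cC^1$ outside $\{a,b\}+\Z$, with
\[
g(a)=g(b)=0,\qquad \lim_{t\to a}g'(t)=+\infty,\qquad \lim_{t\to b}g'(t)=-\infty .
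\]
The conditions on $g''$ imposed in \cite{AT} will not be needed. Let $G$ be the
$1$-periodic multivalued function equal to $1$ on $(a,b)$, to $-1$ on $(b,a+1)$,
and to $[-1,1]$ at $a$ and $b$. For $\eta,\epsilon>0$, set
\[
h=\eta\epsilon,\qquad
\Gamma_{\eta,\epsilon}=\{x:\ x_1\in \eta G(x_2/h)+h\,g(x_2/h)\}.
\]
This is a $\cC^1$ curve. The open sets on its left and on its right are
$\Omega^L_{\eta,\epsilon}$ and $\Omega^R_{\eta,\epsilon}$. The limit geometry is
$\Gamma=\{x_1=0\}$, $\Omega^L=\{x_1<0\}$, $\Omega^R=\{x_1>0\}$.

Seen at scale $h$, the two sides of the comb are described by
\begin{align*}
\Omega^L_+&=\{y:\ y_2\in(a,b)+\Z,\ y_1<g(y_2)\}, &
\Omega^R_+&=\R^2\setminus\overline{\Omega^L_+},\\
\Omega^R_-&=\{y:\ y_2\in(b,a+1)+\Z,\ y_1>g(y_2)\}, &
\Omega^L_-&=\R^2\setminus\overline{\Omega^R_-}.
\end{align*}
Let $\Gamma_\pm$ be the common boundary of $\Omega^L_\pm$ and $\Omega^R_\pm$. We
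always assume that $\epsilon\le1$ and $\epsilon\|g\|_\infty\le1/2$. Then, for
$i=L,R$,
\begin{equation}\label{geom}
\Omega^i_{\eta,\epsilon}\ \text{ coincides with }\
\begin{cases}
\Omega^i & \text{in } \{|x_1|>3\eta/2\},\\
\pm\eta e_1+h\,\Omega^i_\pm & \text{in } \{\pm x_1>-\eta/2\}.
\end{cases}
\end{equation}

By an \emph{interface} we mean a one-dimensional $\cC^1$ submanifold $\Sigma$ of
$\R^2$ whose complement is the disjoint union of two open sets $\Omega^L_\Sigma$
and $\Omega^R_\Sigma$, each with boundary $\Sigma$. The sets $\Gamma$,
$\Gamma_{\eta,\epsilon}$ and $\Gamma_\pm$ are interfaces.

\subsection{The optimal control problem}

\paragraph{Standing assumptions}
These are the assumptions of \cite{AT}. The control sets $A^L$ and $A^R$ are
disjoint nonempty compact subsets of a metric space. For $i=L,R$, the maps
$f^i:A^i\to\R^2$ and $\ell^i:A^i\to\R$ are continuous, with $|f^i|\le M_f$ and
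$|\ell^i|\le M_\ell$. The set $\{(f^i(\alpha),\ell^i(\alpha)):\alpha\in A^i\}$ is
convex, and $f^i(A^i)$ contains a ball $B(0,\delta_0)$ with $\delta_0>0$. The
discount rate is $\lambda>0$.

\paragraph{The value function}
Write $(f,\ell)=(f^i,\ell^i)$ on $A^i$. An admissible trajectory is a pair
$(y,\alpha)$, with $y:\R^+\to\R^2$ Lipschitz and $\alpha:\R^+\to A^L\cup A^R$
measurable, such that for almost every $t$ one has $\dot y(t)=f(\alpha(t))$, and
$y(t)\in\overline{\Omega^i_{\eta,\epsilon}}$ if $\alpha(t)\in A^i$. We set
\[
v_{\eta,\epsilon}(x)=\inf\Big\{\int_0^\infty\ell(\alpha(t))e^{-\lambda t}\,dt:\
(y,\alpha)\text{ admissible},\ y(0)=x\Big\}.
\]

\subsection{The Hamilton-Jacobi equations}

\paragraph{Hamiltonians}
The functions $H^i(p)=\max_{\alpha\in A^i}(-p\cdot f^i(\alpha)-\ell^i(\alpha))$
are convex, $M_f$-Lipschitz and coercive:
\begin{equation}\label{coer}
H^i(p)\ge\delta_0|p|-M_\ell .
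\end{equation}
Given an interface $\Sigma$, set $H_\Sigma(x,p)=H^i(p)$ for
$x\in\Omega^i_\Sigma$. This defines $H_\Sigma(x,\cdot)$ for almost every $x$. We
write $H_{\eta,\epsilon}$ when $\Sigma=\Gamma_{\eta,\epsilon}$, and $H_\pm$ when
$\Sigma=\Gamma_\pm$.

\paragraph{Test-functions}
A test-function for $\Sigma$ is a function $\phi$ which agrees on each
$\overline{\Omega^i_\Sigma}$ with a $\cC^1$ function $\phi^i$. It need only be
defined near the point where it is used. Let $A^i(x)=A^i$ if
$x\in\Omega^i_\Sigma$. If $x\in\Sigma$, let $A^i(x)$ be the set of $\alpha\in A^i$
such that $f^i(\alpha)$ is tangent to $\Sigma$ at $x$ or points into
$\Omega^i_\Sigma$. Set
\begin{align*}
\cH_\Sigma[\phi](x)&=\max_{i:\,x\in\overline{\Omega^i_\Sigma}}\
\max_{\alpha\in A^i(x)}\big(-D\phi^i(x)\cdot f^i(\alpha)-\ell^i(\alpha)\big),\\
\widehat\cH_\Sigma[\phi](x)&=\max_{i:\,x\in\overline{\Omega^i_\Sigma}}
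H^i(D\phi^i(x)).
\end{align*}
Clearly $\cH_\Sigma\le\widehat\cH_\Sigma$. On $\Gamma$, the minimax theorem,
applied on the compact convex sets $(f^i,\ell^i)(A^i)$, gives
$\cH_\Gamma[\phi]=\max(H^{+,L}(D\phi^L),H^{-,R}(D\phi^R))$, where
\begin{equation}\label{mono}
H^{+,L}(p)=\min_{q\ge p_1}H^L(q,p_2),\qquad
H^{-,R}(p)=\min_{q\le p_1}H^R(q,p_2)
\end{equation}
are the nondecreasing part of $H^L$ and the nonincreasing part of $H^R$ with
respect to $p_1$.

\paragraph{Viscosity solutions}
Given $E:\R\to\R$, the effective problem is
\begin{equation}\label{eff}
\begin{cases}
\lambda v+H^i(Dv)=0 & \text{in }\Omega^i,\ i=L,R,\\
\lambda v+\max\big(E(\partial_2v),H^{+,L}(Dv^L),H^{-,R}(Dv^R)\big)=0
& \text{on }\Gamma .
\end{cases}
\end{equation}
Let $\cH[\phi]=\cH_\Gamma[\phi]$ outside $\Gamma$ and
$\cH[\phi]=\max(E(\partial_2\phi),\cH_\Gamma[\phi])$ on $\Gamma$. A continuous
function $v$ is a subsolution of \eqref{eff} if
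$\lambda v(x)+\cH[\phi](x)\le0$ whenever $\phi$ is a test-function and $v-\phi$
has a local maximum at $x$. It is a supersolution if the opposite inequality
holds at local minima, and a solution if it is both.

\paragraph{The truncated cell problems}
Let $p_2\in\R$ and $Y^\rho=\{|y_1|<\rho\}$. The truncated cell problem for
$\Gamma_\pm$ asks for a number $\lambda_\rho$ and a function
$\chi_\rho\in\cC(\overline{Y^\rho})$, $1$-periodic in $y_2$, such that
\begin{equation}\label{cell}
\cH_{\Gamma_\pm}[\chi_\rho+p_2y_2]\le\lambda_\rho\ \text{ in }Y^\rho,\qquad
\cH_{\Gamma_\pm}[\chi_\rho+p_2y_2]\ge\lambda_\rho\ \text{ in }\overline{Y^\rho}
\end{equation}
in the viscosity sense, minima being taken relative to $\overline{Y^\rho}$. The
limiters of \cite{AT} are defined by
\begin{equation}\label{ATlim}
E^{M,R}(p_2)=\lim_{\rho\to\infty}\lambda_\rho\ \text{ for }\Gamma_+,\qquad
E^{L,M}(p_2)=\lim_{\rho\to\infty}\lambda_\rho\ \text{ for }\Gamma_- .
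\end{equation}
(The problems are written there for $\eta\Gamma_\pm$. This dilation only rescales
$\rho$.)

\subsection{The main result and the general orientation}

\paragraph{Informal statement of the main result}
Theorem~\ref{th:main} says that $v_{\eta,\epsilon}$ converges locally uniformly,
as $(\eta,\epsilon)\to(0,0)$, to the unique bounded solution of \eqref{eff} with
$E=\max(E^{L,M},E^{M,R})$. The case $\eta=\epsilon$ is the main theorem of
\cite{AT}.

\paragraph{General orientation}
Each of the two limiters is the least level at which the corresponding side of
the comb carries a periodic subsolution. If we average $v_{\eta,\epsilon}$ over
many periods and zoom in on one side, we obtain such a subsolution at a level
close to $-\lambda v$. This gives the subsolution inequality for the limit $v$.
Conversely, at a level above both limiters, each side carries a subsolution. We
glue these two functions to each other and to two affine functions, and use the
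result as a perturbed test-function. This gives the supersolution inequality.

\section{Almost everywhere subsolutions}\label{sec:ae}

\subsection{Main results}

We use two classical facts, see \cite{BCD}. Here $\Sigma$ is an interface and $k$
is a continuous function.
\begin{description}
\item[(F1)] Let $u$ be continuous in a convex open set $U$, and a viscosity
subsolution of $H^i(Du)\le k$ in $U\cap\Omega^i_\Sigma$ for $i=L,R$, with $k$
bounded. Then $u$ is Lipschitz, with $\Lip(u)\le(\sup k+M_\ell)/\delta_0$, and
$H_\Sigma(x,Du)\le k$ a.e. Indeed, \eqref{coer} bounds the gradient on each side,
and $u$ is continuous across $\Sigma$, which is locally a $\cC^1$ graph.
\item[(F2)] The inequality $H_\Sigma(x,Du)\le k$ a.e.\ is a family of affine
inequalities in $(Du,k)$. It is therefore preserved by convex combinations, and
by locally uniform limits of pairs $(u,k)$ in which the functions $u$ are
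equi-Lipschitz.
\end{description}

The first proposition allows Lipschitz subsolutions to be used as test-functions.
It will serve for the value function, for the cell problems, and for uniqueness.

\begin{proposition}\label{prop:touch}
Let $\Sigma$ be an interface, $K\subset\R^2$ a closed set, $w\in\cC(K)$ and
$x_0\in K$. Near $x_0$, let $u$ be Lipschitz, $k$ continuous, and
$H_\Sigma(x,Du)\le k$ a.e. Assume that $w-u$ has a local minimum on $K$ at $x_0$.
Then there are test-functions $\phi_n$ and points $x_n\to x_0$ in $K$ such that
$w-\phi_n$ has a local minimum on $K$ at $x_n$ and
\[
\widehat\cH_\Sigma[\phi_n](x_n)\le k(x_0)+o(1).
\]
If moreover $\Sigma=\Gamma$, $E$ is convex, and $E(\partial_2u)\le k$ a.e.\ on
$\Gamma$ near $x_0$, then also $\cH[\phi_n](x_n)\le k(x_0)+o(1)$.
\end{proposition}

The next two propositions are proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:value}
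The function $v_{\eta,\epsilon}$ is bounded by $M_\ell/\lambda$, is Lipschitz
with constant $\Lambda=2M_\ell/\delta_0$, and satisfies
\begin{equation}\label{vsub}
\lambda v_{\eta,\epsilon}+H_{\eta,\epsilon}(x,Dv_{\eta,\epsilon})\le0
\quad\text{a.e.}
\end{equation}
If $\phi$ is a test-function for $\Gamma_{\eta,\epsilon}$ and
$v_{\eta,\epsilon}-\phi$ has a local minimum at $x$, then
\begin{equation}\label{vsuper}
\lambda v_{\eta,\epsilon}(x)+\widehat\cH_{\Gamma_{\eta,\epsilon}}[\phi](x)\ge0 .
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:eff}
Let $E$ be convex and $M_f$-Lipschitz. A bounded continuous function $u$ is a
subsolution of \eqref{eff} if and only if it is Lipschitz and
\begin{equation}\label{ae}
\lambda u+H_\Gamma(x,Du)\le0\ \text{ a.e.\ in }\R^2,\qquad
\lambda u+E(\partial_2u)\le0\ \text{ a.e.\ on }\Gamma .
\end{equation}
Problem \eqref{eff} has at most one bounded solution.
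\end{proposition}

\subsection{Proof of Proposition~\ref{prop:touch}}

\paragraph{Step 1: a flat interface}
Let $\Sigma=\Gamma$ and $x_0\in\Gamma$. For small $\sigma>0$, consider the thin
rectangles $Q^L=(-\sigma^2,0)\times(0,\sigma)$ and
$Q^R=(0,\sigma^2)\times(0,\sigma)$, and the $\cC^1$ functions
\[
u^i_\sigma(x)=\frac1{\sigma^3}\int_{Q^i}u(x+z)\,dz,\qquad
m_\sigma(x_2)=\frac1\sigma\int_0^\sigma u(0,x_2+t)\,dt .
\]
The functions
\[
\phi^i_\sigma(x)=u^i_\sigma(x)-u^i_\sigma(0,x_2)+m_\sigma(x_2),\qquad i=L,R,
\]
both equal $m_\sigma$ on $\Gamma$. They therefore define a test-function
$\phi_\sigma$, which tends to $u$ uniformly near $x_0$ as $\sigma\to0$.

The derivative $\partial_2u^i_\sigma(0,x_2)$ is a mean of the quotients
$(u(z_1,x_2+\sigma)-u(z_1,x_2))/\sigma$ with $|z_1|\le\sigma^2$, and
$m_\sigma'(x_2)$ is the same quotient at $z_1=0$. Hence
\[
|D\phi^i_\sigma-Du^i_\sigma|\le2\sigma\Lip(u).
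\]
If $x\in\overline{\Omega^i}$, then $x+Q^i\subset\Omega^i$. Jensen's inequality
thus gives, uniformly near $x_0$,
\[
H^i(D\phi^i_\sigma)\le k+o(1)\quad\text{in }\overline{\Omega^i}.
\]
Under the additional assumption, it also gives $E(m_\sigma')\le k+o(1)$ on
$\Gamma$.

Let $B$ be a small closed ball centered at $x_0$, such that $x_0$ minimizes $w-u$
on $K\cap B$. The minimum of $w-\phi_\sigma+|x-x_0|^2$ on $K\cap B$ is reached at
points $x_\sigma\to x_0$. The test-functions $\phi_\sigma-|x-x_0|^2$ have the
required properties.

\paragraph{Step 2: the general case}
If $x_0\in\Omega^i_\Sigma$, argue in the same way with $\phi_\sigma=u^i_\sigma$.
Let $x_0\in\Sigma$. Step~1 used only that the $H^i$ are convex and Lipschitz. So,
after a rigid motion, we may assume that $x_0=0$ and that
$\Omega^R_\Sigma=\{x_1>\gamma(x_2)\}$ near $0$, with $\gamma\in\cC^1$ and
$\gamma(0)=\gamma'(0)=0$. The change of variables
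$x\mapsto(x_1-\gamma(x_2),x_2)$ flattens $\Sigma$, preserves test-functions, and
modifies a gradient $p$ by at most $|p|\,|\gamma'(x_2)|$. The gradients of $u$ and
of the $\phi_\sigma$ are uniformly bounded. Hence changing variables, and changing
back, only adds to $k$ a continuous function that vanishes at $x_0$. The result
follows from Step~1. \qed

\section{The effective flux limiters}\label{sec:lim}

\subsection{Main result}

A \emph{subcorrector} for $\Gamma_\pm$ and $p_2$ at level $c$ is a Lipschitz
function $\xi:\R^2\to\R$, $1$-periodic in $y_2$, such that
\[
H_\pm(y,D\xi+p_2e_2)\le c\quad\text{a.e.\ in }\R^2 .
\]
Nothing is required of its slopes as $y_1\to\pm\infty$. Define
\begin{equation}\label{Epm}
E^\pm(p_2)=\inf\{c:\ \text{there is a subcorrector for $\Gamma_\pm$ and $p_2$ at
level $c$}\}.
\end{equation}

\begin{theorem}\label{th:lim}
\begin{enumerate}
\item[(i)] The infimum in \eqref{Epm} is finite and attained. The functions
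$E^\pm$ are convex and $M_f$-Lipschitz.
\item[(ii)] For any solutions $(\chi_\rho,\lambda_\rho)$ of \eqref{cell}, one has
$\lambda_\rho\to E^\pm(p_2)$ as $\rho\to\infty$. In other words, $E^{M,R}=E^+$
and $E^{L,M}=E^-$.
\end{enumerate}
\end{theorem}

\begin{remark}
The convergence proof uses only \eqref{Epm} and (i). The solvability of
\eqref{cell} is what gives a meaning to the definition \eqref{ATlim} of
\cite{AT}, and it plays no role in our argument. Neither does the uniqueness or
the monotonicity of $\lambda_\rho$.
\end{remark}

\subsection{Proof of Theorem~\ref{th:lim}}

(i) The function $\xi=0$ is a subcorrector at level $\max_iH^i(p_2e_2)$, and every
admissible level is at least $-M_\ell$. By \eqref{coer}, a minimizing sequence
normalized by $\xi(0)=0$ is equi-Lipschitz. The Ascoli-Arzel\`a theorem and (F2)
give a subcorrector at level $E^\pm(p_2)$. Convexity follows by taking convex
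combinations of subcorrectors. Finally, a subcorrector for $p_2$ at level $c$ is
also one for $p_2'$ at level $c+M_f|p_2-p_2'|$.

(ii) Let $\xi$ be a subcorrector at level $E^\pm(p_2)$. By periodicity,
$\chi_\rho-\xi$ reaches its minimum on $\overline{Y^\rho}$. Apply
Proposition~\ref{prop:touch} at a minimum point, with $K=\overline{Y^\rho}$,
$w=\chi_\rho+p_2y_2$, $u=\xi+p_2y_2$ and $k=E^\pm(p_2)$. The second inequality in
\eqref{cell} yields
\[
\lambda_\rho\le\cH_{\Gamma_\pm}[\phi_n](x_n)
\le\widehat\cH_{\Gamma_\pm}[\phi_n](x_n)\le E^\pm(p_2)+o(1),
\]
so $\lambda_\rho\le E^\pm(p_2)$. By (F1), the functions $\chi_\rho$ are then
equi-Lipschitz and satisfy $H_\pm(y,D\chi_\rho+p_2e_2)\le\lambda_\rho$ a.e.\ in
$Y^\rho$. In particular $\lambda_\rho\ge-M_\ell$. Along a suitable sequence
$\rho\to\infty$, the functions $\chi_\rho-\chi_\rho(0)$ converge by (F2) to a
subcorrector at level $\liminf\lambda_\rho$. Therefore
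$E^\pm(p_2)\le\liminf\lambda_\rho$. \qed

\section{Passage to the limit as $(\eta,\epsilon)\to(0,0)$}\label{sec:conv}

\subsection{Main result}

\begin{theorem}\label{th:main}
Let $E=\max(E^-,E^+)$, that is, $E=\max(E^{L,M},E^{M,R})$. Problem \eqref{eff} has
a unique bounded viscosity solution $v$, and $v_{\eta,\epsilon}\to v$ locally
uniformly as $(\eta,\epsilon)\to(0,0)$. In particular,
$v_{\epsilon,\epsilon}\to v$ locally uniformly as $\epsilon\to0$.
\end{theorem}

\begin{remark}
The theorem also gives the convergence of $v_{\epsilon,\epsilon^q}$ for every
$q>0$, and shows that letting $\epsilon\to0$ and then $\eta\to0$ leads to the same
$v$. The equation satisfied by the intermediate limit at fixed $\eta$, found in
\cite[Theorem 2.1]{AT}, is not needed and is not reproved here.
\end{remark}

\subsection{Gluing subcorrectors}

\begin{lemma}\label{lem:glue}
Let $p_2,q^L,q^R,c$ be real numbers such that
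\[
c\ge\max\big(E^-(p_2),\,E^+(p_2),\,H^L(q^L,p_2),\,H^R(q^R,p_2)\big),
\]
and let $W(x)=q^ix_1+p_2x_2$ for $x\in\overline{\Omega^i}$. There are Lipschitz
functions $W_{\eta,\epsilon}$ and a constant $C$, independent of $\eta$ and
$\epsilon$, such that
\[
H_{\eta,\epsilon}(x,DW_{\eta,\epsilon})\le c+C\epsilon\ \text{ a.e.},\qquad
|W_{\eta,\epsilon}-W|\le C\eta\ \text{ in }\R^2 .
\]
\end{lemma}

\begin{proof}
Let $\xi^\pm$ be subcorrectors for $\Gamma_\pm$ and $p_2$ at level $c$. Consider
the four functions and the four intervals
\begin{align*}
u_1(x)&=q^Lx_1, & I_1&=(-\infty,-3/2),\\
u_2(x)&=h\,\xi^-\big((x+\eta e_1)/h\big), & I_2&=(-2,1/2),\\
u_3(x)&=h\,\xi^+\big((x-\eta e_1)/h\big), & I_3&=(-1/2,2),\\
u_4(x)&=q^Rx_1, & I_4&=(3/2,+\infty).
\end{align*}
The $u_j$ are $h$-periodic in $x_2$, with Lipschitz constants independent of
$\eta$ and $\epsilon$. By \eqref{geom},
\begin{equation}\label{pieces}
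H_{\eta,\epsilon}(x,Du_j+p_2e_2)\le c\quad\text{for a.e.\ $x$ with }
x_1/\eta\in I_j .
\end{equation}
Fix a smooth partition of unity $(\theta_j)$ on $\R$ subordinate to $(I_j)$, and
set
\[
U(x)=\sum_j\theta_j(x_1/\eta)\,u_j(x)
-\frac1\eta\int_0^{x_1}\sum_j\theta_j'(s/\eta)\,u_j(s,0)\,ds .
\]
Then, almost everywhere,
\[
DU(x)=\sum_j\theta_j(x_1/\eta)\,Du_j(x)
+\frac1\eta\sum_j\theta_j'(x_1/\eta)\,\big(u_j(x)-u_j(x_1,0)\big)\,e_1 .
\]
By periodicity, $|u_j(x)-u_j(x_1,0)|\le h\Lip(u_j)$. The last term is therefore
bounded by $Ch/\eta=C\epsilon$. Set $W_{\eta,\epsilon}=U-U(0)+p_2x_2$. The first
estimate follows from \eqref{pieces}, since $H_{\eta,\epsilon}(x,\cdot)$ is convex
and $M_f$-Lipschitz.

The function $W_{\eta,\epsilon}-W$ is Lipschitz uniformly in $\eta$ and
$\epsilon$, is $h$-periodic in $x_2$, and vanishes at $0$. Its gradient is zero
for $|x_1|>2\eta$, where $\theta_1=1$ or $\theta_4=1$. As $h\le\eta$, the second
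estimate follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Let $(\eta_n,\epsilon_n)\to(0,0)$ and $v_n=v_{\eta_n,\epsilon_n}$. By
Proposition~\ref{prop:value}, a subsequence converges locally uniformly to a
bounded $\Lambda$-Lipschitz function $v$. By Theorem~\ref{th:lim}(i),
Proposition~\ref{prop:eff} applies to $E$. It is thus enough to show that every
such limit $v$ solves \eqref{eff}.

\paragraph{Step 1: $v$ is a subsolution}
We check \eqref{ae}. The first inequality follows from \eqref{vsub}, \eqref{geom}
and (F2). For the second one, fix a sign $\pm$, a number $t\in\R$ and $r>0$. With
$h=\eta_n\epsilon_n$, let
\[
N=\lfloor r/h\rfloor,\qquad z_n=\big(\pm\eta_n,\ h\lfloor t/h\rfloor\big),
\]
so that $Nh\to r$ and $z_n\to(0,t)$. We average $v_n$ over $N$ periods and zoom in
at $z_n$:
\[
V_n(y)=\frac1{Nh}\sum_{j=0}^{N-1}
\big(v_n(z_n+hy+jhe_2)-v_n(z_n+jhe_2)\big).
\]
These functions are $\Lambda$-Lipschitz and vanish at $0$, so a subsequence
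converges locally uniformly to some $V$. The sum telescopes under a shift by
$e_2$:
\[
V_n(y+e_2)-V_n(y)=\frac{v_n(z_n+hy+Nhe_2)-v_n(z_n+hy)}{Nh}
\ \longrightarrow\ p_2:=\frac{v(0,t+r)-v(0,t)}r .
\]
Hence $V-p_2y_2$ is $1$-periodic in $y_2$. For $|y_1|<1/\epsilon_n$,
\eqref{geom} and periodicity give
$H_{\eta_n,\epsilon_n}(z_n+hy+jhe_2,\cdot)=H_\pm(y,\cdot)$. By \eqref{vsub} and
convexity, almost everywhere in any bounded set,
\[
H_\pm(y,DV_n)\le-\frac\lambda N\sum_{j=0}^{N-1}v_n(z_n+hy+jhe_2)
\le-\lambda v(0,t)+\lambda\Lambda r+o(1).
\]
By (F2), $V-p_2y_2$ is a subcorrector at level
$-\lambda v(0,t)+\lambda\Lambda r$. This means that
\[
\lambda v(0,t)+E^\pm\Big(\frac{v(0,t+r)-v(0,t)}r\Big)\le\lambda\Lambda r .
\]
Letting $r\to0$ at a point where $v(0,\cdot)$ is differentiable, and using both
signs, we obtain the second inequality in \eqref{ae}.

\paragraph{Step 2: $v$ is a supersolution}
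Let $v-\phi$ have a local minimum at $z$, and let $c=\cH[\phi](z)$. We must show
that $\lambda v(z)+c\ge0$.

Assume first that $z\in\Gamma$, and let $p_2=\partial_2\phi(z)$. By \eqref{mono},
there are numbers $q^L\ge\partial_1\phi^L(z)$ and $q^R\le\partial_1\phi^R(z)$ such
that $H^i(q^i,p_2)\le c$ for $i=L,R$. Since also $E^\pm(p_2)\le c$,
Lemma~\ref{lem:glue} provides functions $W$ and $W_n=W_{\eta_n,\epsilon_n}$. If
$z\notin\Gamma$, take instead $W(x)=W_n(x)=D\phi(z)\cdot x$.

In both cases $W_n\to W$ uniformly, and for large $n$
\[
H_{\eta_n,\epsilon_n}(x,DW_n)\le c+C\epsilon_n
\quad\text{a.e.\ in a fixed neighborhood of }z .
\]
Moreover, by the choice of the slopes,
\[
v(x)-v(z)\ge\phi(x)-\phi(z)\ge W(x)-W(z)-o(|x-z|)\quad\text{as }x\to z.
\]
For each $\delta>0$, the function $v-W+\delta|\cdot-z|$ therefore has a strict
local minimum at $z$. Hence $v_n-(W_n-\delta|\cdot-z|)$ has local minima at points
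$x_n\to z$. For fixed large $n$, apply Proposition~\ref{prop:touch} at $x_n$ with
$K=\R^2$, $w=v_n$, $u=W_n-\delta|\cdot-z|$ and $k=c+C\epsilon_n+M_f\delta$.
Together with \eqref{vsuper}, it gives
\[
\lambda v_n(x_n)+c+C\epsilon_n+M_f\delta\ge0 .
\]
We conclude by letting $n\to\infty$ and then $\delta\to0$. \qed

\appendix
\section{Proofs of Propositions~\ref{prop:value} and~\ref{prop:eff}}\label{app}

\paragraph{Proof of Proposition~\ref{prop:value}}
Write $v=v_{\eta,\epsilon}$. Any velocity $e$ with $|e|\le\delta_0$ can be
maintained from any point: choose $\alpha^i\in A^i$ with $f^i(\alpha^i)=e$, and
use $\alpha^L$ when the state is in $\overline{\Omega^L_{\eta,\epsilon}}$ and
$\alpha^R$ otherwise. In particular, admissible trajectories exist and
$|v|\le M_\ell/\lambda$. Since they can be cut and concatenated, for every
$\tau>0$,
\begin{equation}\label{dpp}
v(x)=\inf\Big\{\int_0^\tau\ell(\alpha(t))e^{-\lambda t}\,dt
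+e^{-\lambda\tau}v(y(\tau)):\ (y,\alpha)\text{ admissible},\ y(0)=x\Big\}.
\end{equation}
Going straight from $x$ to $x'$ at speed $\delta_0$ gives
$v(x)-v(x')\le2M_\ell|x-x'|/\delta_0$. At a point of
$\Omega^i_{\eta,\epsilon}$ where $v$ is differentiable, use a constant control of
$A^i$ in \eqref{dpp} and let $\tau\to0$. This gives \eqref{vsub}.

Suppose that \eqref{vsuper} fails, and normalize $\phi$ by $\phi(x)=v(x)$. The
function $\widehat\cH_{\Gamma_{\eta,\epsilon}}[\phi]$ is upper semicontinuous. So
there are $\beta,\tau>0$ such that
\[
\phi\le v\quad\text{and}\quad
\lambda\phi+\widehat\cH_{\Gamma_{\eta,\epsilon}}[\phi]\le-\beta
\quad\text{in }\overline{B(x,M_f\tau)}.
\]
Let $(y,\alpha)$ be admissible with $y(0)=x$. The Lipschitz functions
$\phi\circ y$ and $\phi^i\circ y$ agree a.e.\ on the set
$\{t\le\tau:\alpha(t)\in A^i\}$, and hence so do their derivatives. Almost
everywhere on this set,
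\[
\frac{d}{dt}\phi(y)+\ell(\alpha)\ge-H^i(D\phi^i(y))\ge\lambda\phi(y)+\beta .
\]
Multiply by $e^{-\lambda t}$ and integrate over $(0,\tau)$. We find that every
competitor in \eqref{dpp} costs at least
$v(x)+\beta(1-e^{-\lambda\tau})/\lambda$, a contradiction. \qed

\paragraph{Proof of Proposition~\ref{prop:eff}}
Let $u$ be a bounded subsolution. By (F1), it is Lipschitz and satisfies the first
inequality in \eqref{ae}. If $u(0,\cdot)$ is differentiable at $t$, there is
$\psi\in\cC^1(\R)$ such that $u(0,\cdot)-\psi$ has a local maximum at $t$, and
then $\psi'(t)=\partial_2u(0,t)$. The test-function $\psi(x_2)+\Lip(u)|x_1|$ gives
the second inequality at $(0,t)$.

Conversely, let $u$ be Lipschitz and satisfy \eqref{ae}, and let $u-\phi$ have a
local maximum at $z\in\overline{\Omega^i}$. Let $\alpha\in A^i(z)$ and
$e=f^i(\alpha)$. For small $s>0$, the segment $[z,z+se]$ lies in
$\overline{\Omega^i}$. The inequality $\lambda u-e\cdot Du-\ell^i(\alpha)\le0$ can
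be integrated along almost every translate of this segment contained in
$\Omega^i$. By continuity of $u$,
\[
\phi^i(z)-\phi^i(z+se)\le u(z)-u(z+se)
\le s\big(\ell^i(\alpha)-\lambda u(z)\big)+o(s).
\]
Dividing by $s$, letting $s\to0$ and maximizing over $i$ and $\alpha$, we get
$\lambda u(z)+\cH_\Gamma[\phi](z)\le0$. If $z\in\Gamma$, the same argument along
$\Gamma$, applied to each affine minorant of $E$, gives
$\lambda u(z)+E(\partial_2\phi(z))\le0$. So $u$ is a subsolution.

Finally, let $u$ and $w$ be bounded solutions. For $\delta>0$, set
$u_\delta=u-\delta\sqrt{1+|x|^2}$, and let $x_0$ be a global minimum point of
$w-u_\delta$. By \eqref{ae}, both parts of Proposition~\ref{prop:touch} apply to
$u_\delta$ with $k=-\lambda u+M_f\delta$. Since $w$ is a supersolution,
$\lambda w(x_0)+k(x_0)\ge0$. Therefore
\[
w-u_\delta\ge w(x_0)-u(x_0)\ge-M_f\delta/\lambda\quad\text{in }\R^2 .
\]
Letting $\delta\to0$ gives $w\ge u$, and $w=u$ by symmetry. \qed

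{\small
\begin{thebibliography}{99}

\bibitem{ALB} Y. Achdou and C. Le Bris, \emph{Homogenization of Hamilton-Jacobi
equations with defects leading to stratified problems}, arXiv:2412.07280.

\bibitem{AOT} Y. Achdou, S. Oudet and N. Tchou, \emph{Effective transmission
conditions for Hamilton-Jacobi equations defined on two domains separated by an
oscillatory interface}, J. Math. Pures Appl. 106 (2016), arXiv:1506.02998.

\bibitem{AT0} Y. Achdou and N. Tchou, \emph{Hamilton-Jacobi equations on networks
as limits of singularly perturbed problems in optimal control: dimension
reduction}, Comm. Partial Differential Equations 40 (2015).

\bibitem{AT} Y. Achdou and N. Tchou, \emph{Homogenization of a transmission
problem with Hamilton-Jacobi equations and a two-scale interface. Effective
transmission conditions}, J. Math. Pures Appl. 122 (2019). Theorem numbers refer
to arXiv:1707.02864.

\bibitem{BCD} M. Bardi and I. Capuzzo-Dolcetta, \emph{Optimal control and
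viscosity solutions of Hamilton-Jacobi-Bellman equations}, Birkh\"auser, 1997.

\bibitem{BBC} G. Barles, A. Briani and E. Chasseigne, \emph{A Bellman approach for
regional optimal control problems in $\R^N$}, SIAM J. Control Optim. 52 (2014).

\bibitem{BBCI} G. Barles, A. Briani, E. Chasseigne and C. Imbert,
\emph{Flux-limited and classical viscosity solutions for regional control
problems}, ESAIM Control Optim. Calc. Var. 24 (2018), arXiv:1611.01977.

\bibitem{BC} G. Barles and E. Chasseigne, \emph{On modern approaches of
Hamilton-Jacobi equations and control problems with discontinuities},
Birkh\"auser, 2024, arXiv:1812.09197.

\bibitem{BD} A. Braides and A. Defranceschi, \emph{Homogenization of multiple
integrals}, Oxford University Press, 1998.

\bibitem{CIPP} G. Contreras, R. Iturriaga, G. P. Paternain and M. Paternain,
\emph{Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values},
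Geom. Funct. Anal. 8 (1998).

\bibitem{Ev} L. C. Evans, \emph{The perturbed test function method for viscosity
solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989).

\bibitem{FS} A. Fathi and A. Siconolfi, \emph{PDE aspects of Aubry-Mather theory
for quasiconvex Hamiltonians}, Calc. Var. Partial Differential Equations 22
(2005).

\bibitem{GIM} G. Galise, C. Imbert and R. Monneau, \emph{A junction condition by
specified homogenization and application to traffic lights}, Anal. PDE 8 (2015),
arXiv:1406.5283.

\bibitem{HT} Y. Han and S. N. T. Tu, \emph{Effective Hamiltonians in perforated
domains: inf-max formula and stability}, arXiv:2610.34910.

\bibitem{IM1} C. Imbert and R. Monneau, \emph{Flux-limited solutions for
quasi-convex Hamilton-Jacobi equations on networks}, Ann. Sci. \'Ec. Norm.
Sup\'er. 50 (2017), arXiv:1306.2428.

\bibitem{IM2} C. Imbert and R. Monneau, \emph{Quasi-convex Hamilton-Jacobi
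equations posed on junctions: the multi-dimensional case}, Discrete Contin. Dyn.
Syst. 37 (2017), arXiv:1410.3056.

\bibitem{LS} P.-L. Lions and P. E. Souganidis, \emph{Stochastic homogenization of
Hamilton-Jacobi and ``viscous''-Hamilton-Jacobi equations with convex
nonlinearities -- revisited}, Commun. Math. Sci. 8 (2010).

\bibitem{O} S. Oudet, \emph{Hamilton-Jacobi equations for optimal control on
multidimensional junctions}, arXiv:1412.2679.

\end{thebibliography}
}
\end{document}
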